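\documentclass[aps,showpacs,amsmath,amssymb,showkeys,nofootinbib,preprint]{revtex4}

\begin{document}

\title{Strangeness chemical potential from the baryon and kaon ratios in interacting matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strangeness chemical potential ($\mu_S$) is commonly read off from antiparticle-to-particle ratios with an ideal-gas formula, whose relative error stays finite even at vanishing density. We derive the exact counterpart of this formula for any grand-canonical state of a charge-conjugation symmetric theory, QCD included, and for any strong evolution after freezeout. It involves cumulants of the conserved charges in events weighted by the number of observed hadrons. The first $n$ cumulants determine $\mu_S/T$ and $\mu_B/T$ with an error of order $(\mu/T)^{2n+1}$. No equation of state, hadron list or branching ratio is needed, and no method with the same input and assumptions reaches a higher order. At finite $\mu/T$ the error falls geometrically with $n$ if a lemniscate is free of Lee--Yang zeros. For strangeness-neutral matter, the empirical one-fifth rule is replaced by an exact relation with an explicit remainder. In a resonance gas with unknown spectrum, two antibaryon-to-baryon ratios and their charge correlations confine $\mu_S/T$ to an explicit interval.
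\end{abstract}

\pacs{25.75.Dw, 25.75.Gz, 25.75.-q}
\keywords{Particle production in relativistic collisions, Strangeness chemical potential, Conserved charge correlations}

\maketitle
\tableofcontents

\section{Introduction}

Statistical-thermal models describe the hadron yields of heavy-ion collisions by a freezeout temperature ($T$) and by chemical potentials for baryon number ($\mu_B$), strangeness ($\mu_S$) and electric charge ($\mu_Q$) \cite{ABRS}. These parameters have to be inferred from the final state. The ratio $\mu_S/\mu_B$ is of special interest, because strangeness neutrality makes it sensitive to the strange degrees of freedom at freezeout \cite{Bazavov14}.

Tawfik {\it et al.} \cite{Tawfik} studied four antibaryon-to-baryon ratios as functions of the kaon ratio. They proposed that the strangeness chemical potential is one fifth of the baryon one, plus a fitted function of the freezeout parameters. Their fitted slopes range from $0.192\pm0.007$ for protons to $0.244\pm0.003$ for $\Omega$ baryons. The neutrality relation has also been computed in lattice QCD by expansions about zero density \cite{Bollweg,Borsanyi} and in functional QCD \cite{Fu26}. An exact differential relation gives $\mu_S$ as an integral of the baryon--strangeness correlation along an isotherm \cite{FPR}, a path which collision experiments do not follow.

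The experimental values to which such calculations are compared still involve a model. Current determinations from particle ratios \cite{STAR,ALICE,Grefa} use either the ideal-gas formula or a thermal model with a chosen hadron list, which then supplies the feed-down corrections \cite{Cleymans}. Determinations from cumulants use a calculated equation of state \cite{Bazavov12}. The closest model-independent method is that of Nakamura and Nagata \cite{NN}, who obtain $\mu/T$ by comparing the probabilities of opposite net charges. It requires events with the sign of the net charge reversed, and these are exponentially rare in the volume.

In the present work we remove both the model and the rare events. We obtain
\begin{itemize}
\item an exact relation between particle ratios and chemical potentials, Eq.~(\ref{eq:main});
\item a determination of $\mu_S/T$ with an error of order $(\mu/T)^{2n+1}$, together with its domain of convergence and a proof that the order is optimal;
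\item an exact neutrality relation in terms of susceptibilities at the freezeout point, Eq.~(\ref{eq:neutral});
\item bounds on $\mu_S/T$ that hold for every resonance spectrum, Eq.~(\ref{eq:interval}).
\end{itemize}

Several tools are borrowed. The symmetry is that of Ref.~\cite{NN}. It has the form of a fluctuation theorem, which is known to relate cumulants of different orders \cite{AG}, and its lowest-order consequence is ordinary linear response. The quadrature rule is the classical one of Hermite and Obreshkov, which Hummer and Szabo applied to free-energy differences \cite{HS}. The first-order correlations are integrals of balance functions \cite{BDP}. Global conservation is treated as in Ref.~\cite{VPK}.

Section \ref{sec:theory} sets out the assumptions, the resonance gas and the extrapolation formula. Section \ref{sec:ratios} derives the relation for the ratios, and section \ref{sec:mus} solves it for $\mu_S$. Resonance decays and global conservation are treated in section \ref{sec:impl}. Section \ref{sec:concl} contains the conclusions.

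\section{Theoretical approach}
\label{sec:theory}

\subsection{Statistical-thermal approaches}

Let $N$ be the vector of $d$ conserved charges and $\nu=\mu/T$ the conjugate vector. We have $N=(B,S,Q)$ in general, and $N=(B,S)$ suffices for $\mu_Q=0$. The state at freezeout is assumed to be
\begin{equation}
\rho=\frac{\rho_0\,e^{\nu\cdot N}}{Z(\nu)},\qquad Z(\lambda)=\mathrm{Tr}\left[\rho_0\,e^{\lambda\cdot N}\right],
\label{eq:state}
\end{equation}
where $\rho_0\geq0$ commutes with $N$ and with charge conjugation $C$. In equilibrium QCD, $\rho_0=e^{-H/T}$. Flow and quark occupation factors are also allowed. So are event-by-event fluctuations of any $C$-even parameter $\omega$ at fixed $\nu$, since the mixture again has the form (\ref{eq:state}), with $\rho_0=\sum_\omega P(\omega)\rho_{0,\omega}/Z_\omega(\nu)$.

The subsequent evolution may include rescattering, annihilation and decays. We assume only that it conserves $N$ and commutes with $C$. Let $O_h\geq0$ be the Heisenberg operator for the final number of hadrons $h$, counted before weak decays and with the same acceptance for $h$ and $\bar h$. It commutes with $N$, and $CO_hC^{-1}=O_{\bar h}$. We define
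\begin{equation}
Z_h(\lambda)=\mathrm{Tr}\left[\rho_0\,e^{\lambda\cdot N}O_h\right]=\sum_N w_h(N)\,e^{\lambda\cdot N},
\end{equation}
and write $w(N)$ for the corresponding weights of $Z$. All traces are assumed to converge near the arguments that occur below, so that they are analytic there.

Charge conjugation gives $Z(-\lambda)=Z(\lambda)$ and $Z_{\bar h}(\lambda)=Z_h(-\lambda)$. Therefore
\begin{equation}
F_h(\lambda)=\ln\frac{Z_h(\lambda)}{Z_{\bar h}(\lambda)}
\end{equation}
is an odd function. Its value and its derivatives at the unknown point $\nu$ are observables:
\begin{align}
K_h^{(0)}&=F_h(\nu)=\ln\frac{\langle O_h\rangle}{\langle O_{\bar h}\rangle}\equiv L_h,\\
K_h^{(k)}[z]&=(z\cdot\partial)^kF_h(\nu)=\kappa_k^{h}(z\cdot N)-\kappa_k^{\bar h}(z\cdot N).
\end{align}
Here $z$ is an arbitrary vector, and $\kappa_k^h$ is the $k$-th cumulant when every event is weighted by $O_h$. In particular, $K^{(1)}_h[z]=2z\cdot\tilde q_h$, where
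\begin{equation}
\tilde q_h=\frac12\left(\frac{\langle O_hN\rangle}{\langle O_h\rangle}-\frac{\langle O_{\bar h}N\rangle}{\langle O_{\bar h}\rangle}\right).
\end{equation}
We call $\tilde q_h=(\tilde B_h,\tilde S_h,\dots)$ the dressed charge of $h$.

In an extensive system, $Z_h=Vy_h(\lambda)Z$ with $y_h$ independent of the volume $V$. Any average over $V$ then multiplies $y_h$ and $y_{\bar h}$ by the same function of $\lambda$. Hence all $K_h^{(k)}$ are independent of the volume and of its fluctuations.

The method of Ref.~\cite{NN} uses $P(N)/P(-N)=e^{2\nu\cdot N}$, and so needs events with $\nu\cdot N\leq0$. By Markov's inequality, their probability is at most
\begin{equation}
\langle e^{-\nu\cdot N}\rangle=\frac{Z(0)}{Z(\nu)}=e^{-V[p(\mu)-p(0)]/T},
\end{equation}
where $p$ is the pressure. The $K_h^{(k)}$ with $k\leq n$ need only finitely many moments, whose sampling variances grow as powers of $V$.

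\subsection{Hadron resonance gas (HRG) model}
\label{sec:hrg}

Let the primary hadrons $R$, with charges $q_R$, be independent Poisson variables with means $\zeta_Re^{\nu\cdot q_R}$. Let each of them decay independently into $b_{Rh}$ hadrons $h$ on average. Then
\begin{equation}
Z(\lambda)=\exp\sum_R\zeta_Re^{\lambda\cdot q_R},\qquad
Z_h(\lambda)=Z(\lambda)\sum_R\zeta_Rb_{Rh}\,e^{\lambda\cdot q_R}.
\label{eq:hrg}
\end{equation}
Without decays, $F_h(\lambda)=2\lambda\cdot q_h$. This gives the formula underlying Ref.~\cite{Tawfik},
\begin{equation}
L_h=2\,\nu\cdot q_h.
\label{eq:bare}
\end{equation}

With decays, Eq.~(\ref{eq:bare}) fails already at first order in $\nu$. As an example, let $\mu_Q=0$. Suppose that at $\nu=0$ a fraction $f$ of the kaons comes from $\phi$ mesons and the rest from strange mesons. Then
\begin{equation}
\frac{L_K}{2}=\frac12\ln\frac{(1-f)e^{\nu_S}+f}{(1-f)e^{-\nu_S}+f}=(1-f)\,\nu_S+O(\nu_S^3).
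\label{eq:phi}
\end{equation}
The relative bias $f$ survives at arbitrarily high collision energy.

\subsection{Extrapolation to the charge-symmetric point}

The vector $\nu$ is the displacement from the zero of $F_h$ at the origin to the point where its derivatives are measured. To exploit this, we define
\begin{equation}
D_nf=\sum_{k=0}^n(-1)^ka_{nk}f^{(k)}(1),\qquad
a_{nk}=\frac{2^k}{k!}\,\frac{\binom{2n-k}{n}}{\binom{2n}{n}}.
\end{equation}
Thus $D_1f=f(1)-f'(1)$ and $D_2f=f(1)-f'(1)+f''(1)/3$. Three properties are needed.

First, if $f$ is real, smooth and odd on $[-1,1]$, then for some $\xi\in[0,1]$
\begin{equation}
D_nf=\frac{(-1)^n}{(2n)!}\int_0^1(1-t^2)^nf^{(2n+1)}(t)\,dt=(-1)^nc_nf^{(2n+1)}(\xi),
\label{eq:rem}
\end{equation}
where
\begin{equation}
c_n=\frac{4^n(n!)^2}{(2n)!\,(2n+1)!},\qquad c_1=\frac13,\quad c_2=\frac1{45},\quad c_3=\frac1{1575}.
\end{equation}
To see this, integrate by parts $2n+1$ times. The terms at $t=0$ vanish, because $(1-t^2)^n$ is even, $f$ is odd, and the two orders of differentiation add up to $2n$. At $t=1$, the derivatives of $(1-t^2)^n$ of order below $n$ vanish, while that of order $2n-k$ equals $(-1)^n(2n)!\,a_{nk}$. This gives the first equality. The second is the mean value theorem.

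Second, let $f$ be analytic near $t=1$, and let $[v^n]$ denote a Taylor coefficient. Then
\begin{equation}
D_nf=\frac1{b_n}\,[v^n]\,\frac{f(\sqrt{1-v})}{\sqrt{1-v}},\qquad b_n=\frac1{4^n}\binom{2n}{n}=[v^n]\frac1{\sqrt{1-v}}.
\label{eq:gen}
\end{equation}
It suffices to check this for $f=(1-t)^k$. The substitution $v=4u(1-u)$ in Cauchy's formula turns the coefficient into $2^k4^{-n}[u^{n-k}](1-u)^{-n-1}=2^k4^{-n}\binom{2n-k}{n}$, as required.

Third, let $f$ be analytic on
\begin{equation}
\Omega_\varrho=\{t:\ |t^2-1|\leq\varrho\},\qquad\varrho>1.
\end{equation}
This region is simply connected and contains $[-1,1]$. Write $f(t)=E(t^2)+t\,G(t^2)$. The functions $E(1-v)$ and $G(1-v)$ are analytic for $|v|\leq\varrho$, so their Taylor coefficients $E_j$ and $G_j$ are $O(\varrho^{-j})$. Equation (\ref{eq:gen}) becomes
\begin{equation}
D_nf=\frac{G_n}{b_n}+\sum_{j=0}^nE_j\,\frac{b_{n-j}}{b_n}.
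\end{equation}
For odd $f$, the bound $b_n\geq1/(2\sqrt n)$ and Cauchy's inequality give
\begin{equation}
|D_nf|\leq2\sqrt n\,\varrho^{-n}\max_{\Omega_\varrho}|f(t)/t|.
\label{eq:geo}
\end{equation}
For general $f$, note that $b_{n-j}/b_n\to1$ at fixed $j$. Also $b_{n-j}/b_n\leq1/b_j\leq2\sqrt j$ for $j\geq1$, by Vandermonde's identity. Dominated convergence yields
\begin{equation}
\lim_{n\to\infty}D_nf=\sum_jE_j=f(0),
\label{eq:limit}
\end{equation}
uniformly for families of functions that are uniformly bounded on $\Omega_\varrho$.

\section{Results}

\subsection{Baryon and kaon ratios}
\label{sec:ratios}

For every species we form a polynomial in $z$ with measurable coefficients,
\begin{equation}
\Psi_{n,h}(z)=\sum_{k=0}^n(-1)^ka_{nk}K_h^{(k)}[z].
\end{equation}
Applying Eq.~(\ref{eq:rem}) to the odd function $f(t)=F_h(t\nu)$ gives the central relation
\begin{equation}
\boxed{\ \Psi_{n,h}(\nu)=R_{n,h},\qquad R_{n,h}=(-1)^nc_n\,(\nu\cdot\partial)^{2n+1}F_h\big|_{\xi\nu}\ }
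\label{eq:main}
\end{equation}
with $\xi\in[0,1]$ depending on $n$ and $h$. It is exact for every $\nu$, every volume and every interaction. The two lowest cases are
\begin{align}
L_h&=2\,\nu\cdot\tilde q_h+R_{1,h},\label{eq:n1}\\
L_h&=2\,\nu\cdot\tilde q_h-\frac13\left[\kappa_2^h(\nu\cdot N)-\kappa_2^{\bar h}(\nu\cdot N)\right]+R_{2,h}.
\end{align}
In the ideal Boltzmann gas without decays, $\tilde q_h=q_h$ and all remainders vanish, so Eq.~(\ref{eq:bare}) is recovered at any density. In general $R_{n,h}=O(|\nu|^{2n+1})$.

At finite $\nu$, suppose that
\begin{equation}
Z_h(t\nu)\neq0\quad\text{for all }t\in\Omega_\varrho,\text{ for some }\varrho>1.
\label{eq:zerofree}
\end{equation}
Since $\Omega_\varrho$ is symmetric and simply connected, $F_h(t\nu)$ is analytic and odd on it. By Eq.~(\ref{eq:geo}), $R_{n,h}=O(\sqrt n\,\varrho^{-n})$.

Condition (\ref{eq:zerofree}) says that no zero lies in the closed lemniscate $|t^2-1|\leq1$. Points of the lemniscate satisfy
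\begin{equation}
|\mathrm{Im}\,t|\leq|\mathrm{Re}\,t|,\qquad|\mathrm{Im}\,t|\leq\tfrac12.
\end{equation}
The first inequality follows from $\mathrm{Re}\,t^2\geq0$, and the second from $|t^2-1|^2=(|t|^2-1)^2+4(\mathrm{Im}\,t)^2$. Thus zeros at purely imaginary chemical potentials, as at the Roberge--Weiss transition \cite{RW}, never obstruct the convergence. They do limit a Taylor series about $\mu=0$.

The lemniscate is the true boundary of convergence. If the $R_{n,h}$ are bounded, Eq.~(\ref{eq:gen}) shows that $F_h(t\nu)$ continues analytically to the right lobe of $|t^2-1|<1$. By oddness, it also continues to the left lobe. Hence a zero or pole of $Z_h(t\nu)/Z_h(-t\nu)$ inside the lemniscate makes the remainders unbounded.

\subsection{Strangeness chemical potential obtained}
\label{sec:mus}

We choose $d$ species, for instance $p$ and $K^+$, with $\pi^+$ added if $\mu_Q\neq0$. Their functions are collected into vectors $F$, $\Psi_n$ and $R_n$. We assume that $A=\partial F(0)$, which is twice the matrix of dressed charges at zero density, is invertible. The estimate $z_n$ of $\nu$ is defined by
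\begin{equation}
\Psi_n(z_n)=0.
\label{eq:est}
\end{equation}
For $n=1$ the system is linear. With two species and $\mu_Q=0$, it gives
\begin{equation}
\left(\frac{\mu_S}{\mu_B}\right)_{n=1}=\frac{\tilde B_1L_2-\tilde B_2L_1}{\tilde S_2L_1-\tilde S_1L_2}.
\label{eq:ratio}
\end{equation}
For bare proton and kaon charges this reduces to $L_K/L_p$.

{\it Accuracy.} There is a ball around $\nu$ in which Eq.~(\ref{eq:est}) has exactly one root, and this root obeys
\begin{equation}
|z_n-\nu|\leq2\,|A^{-1}R_n|,
\label{eq:acc}
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(a)] The order $n\geq1$ is fixed and $\nu$ is small. The radius of the ball is independent of $\nu$, and the error is $O(|\nu|^{2n+1})$.
\item[(b)] The vector $\nu$ is fixed, condition (\ref{eq:zerofree}) holds for the chosen species, and $n$ is large. The radius is independent of $n$, and the error is $O(\sqrt n\,\varrho^{-n})$.
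\end{enumerate}

For the proof, suppose that
\begin{equation}
\|1+A^{-1}\partial_z\Psi_n\|\leq\tfrac12\quad\text{for }|z-\nu|\leq r.
\label{eq:contr}
\end{equation}
Then $z\mapsto z+A^{-1}\Psi_n(z)$ is a contraction which moves the centre of the ball by $|A^{-1}R_n|$. Once this distance is below $r/2$, the map has a unique fixed point in the ball, and Eq.~(\ref{eq:acc}) follows. It remains to verify Eq.~(\ref{eq:contr}).

In case (a), it holds by continuity, because $\partial_z\Psi_n=-A$ at $z=\nu=0$.

In case (b), write $\Psi_n(z)=D_nf_z$ with $f_z(t)=F(\nu+(t-1)z)$. By compactness, the $f_z$ are analytic and uniformly bounded on $\Omega_\varrho$ for $z$ in a small complex ball around $\nu$. Equation (\ref{eq:limit}) gives $\Psi_n(z)\to F(\nu-z)$ uniformly in this ball. By Cauchy's formula, the derivatives converge in a smaller ball. The derivative of the limit at $z=\nu$ is $-A$, so Eq.~(\ref{eq:contr}) holds for small $r$ and large $n$.

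{\it Optimality.} The order $2n+1$ cannot be improved. Fix $n\geq0$ and a reference ensemble whose weights $w$ and $w_h$ are positive in the box $|N_a|\leq3n+1$. For every $\epsilon>0$ there is a $c>0$ with the following property. Let $\nu\neq0$ be small, and let $\nu'=\nu+\eta$ with $|\eta|\leq c|\nu|^{2n+1}$. Then there is an ensemble of the form (\ref{eq:state}) with potentials $\nu'$ such that
\begin{itemize}
\item its weights differ from the reference ones by factors between $1-\epsilon$ and $1+\epsilon$;
\item its yields, and all its weighted and unweighted moments of $N$ up to order $n$, equal those of the reference ensemble at $\nu$.
\end{itemize}

To construct it, let $X$ be $Z$ or one of the $Z_h$. We need a correction $\delta X$ such that $X+\delta X$ has at $\pm\nu'$ the same derivatives, up to order $n$, as $X$ has at $\pm\nu$. Use the fugacities $x_a=e^{\lambda_a}$ as variables. Let $U_\pm(x)$ be the Taylor polynomial of degree $n$ of $X(\lambda\mp\eta)-X(\lambda)$ about $\lambda=\pm\nu'$. Its coefficients are $O(|\eta|)$. Choose the component $a$ with the largest $|\nu'_a|$, and set
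\begin{equation}
\delta X=\psi U_++(1-\psi)U_-,\qquad
\psi=\frac{\int_0^{\theta}u^n(1-u)^ndu}{\int_0^1u^n(1-u)^ndu},\qquad
\theta=\frac{x_a-e^{-\nu'_a}}{2\sinh\nu'_a}.
\end{equation}
The polynomial $\psi$ equals $1$ at $\nu'$ and $0$ at $-\nu'$, and its first $n$ derivatives vanish at both points. Thus $\delta X$ has the required derivatives. For $X=Z$ we keep only the part of $\delta Z$ that is even in $\lambda$. It has the same derivatives at $\pm\nu'$, because $Z$ is even.

Before this symmetrization, each $\delta X$ is a polynomial in $x$ of degree at most $3n+1$, with coefficients $O(|\eta|\,|\nu|^{-2n-1})=O(c)$. Hence only weights inside the box change. For small $c$, the new weights $w'$ and $w_h'$ are positive and as close to the old ones as required. Finally, draw $N$ with probability proportional to $w'(N)e^{\nu'\cdot N}$. Given $N$, draw $O_h$ and $O_{\bar h}$ from Poisson distributions with means $w_h'(N)/w'(N)$ and $w'_h(-N)/w'(N)$. This is the desired ensemble.

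Now take $\eta$ of length $c|\nu|^{2n+1}$ along the strangeness axis. Any method based on these moments misses $\mu_S/T$ by at least $c|\nu|^{2n+1}/2$ in one of the two ensembles. For $n=0$, this shows that without further dynamical input the yields alone always leave a finite relative uncertainty.

{\it Strangeness neutrality.} The derivations of Eqs.~(\ref{eq:main}) and (\ref{eq:acc}) used only that $F$ is odd and analytic. At fixed volume they therefore also apply to the vector of net densities, $F=\partial\ln Z/(VT^3)$. Its derivatives are the susceptibilities
\begin{equation}
\chi^{BS}_{ij}=\frac{\partial_B^i\partial_S^j\ln Z}{VT^3}.
\end{equation}
The matrix $A$ is now a positive definite covariance matrix, and condition (\ref{eq:zerofree}) refers to the Lee--Yang zeros of $Z$ itself. Thus the susceptibilities up to order $n+1$ at a single point determine $\nu$ at that point, with the accuracy (\ref{eq:acc}).

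Let $\mu_Q=0$ and $s=\mu_S/\mu_B$, and impose $\chi_1^S=0$. The strangeness component of Eq.~(\ref{eq:main}) for $n=2$ reads
\begin{equation}
s=-\frac{\chi_{11}^{BS}}{\chi_2^S}
+\frac{\nu_B}{3\chi_2^S}\left(\chi_{21}^{BS}+2s\chi_{12}^{BS}+s^2\chi_3^S\right)
-\frac{\nu_B^4}{45\chi_2^S}\,(\partial_B+s\,\partial_S)^5\chi_1^S\Big|_{\xi\nu}.
\label{eq:neutral}
\end{equation}
Apart from the derivative in the remainder, all susceptibilities are taken at the freezeout point itself. Equation (\ref{eq:neutral}) is exact in QCD. It replaces both the constant $1/5$ and the fitted correction of Ref.~\cite{Tawfik}, and it avoids the integration along an isotherm needed in Ref.~\cite{FPR}. Each further order of susceptibilities reduces the remainder by two powers of $\nu_B$.

\subsection{Implications}
\label{sec:impl}

\subsubsection{Resonance decays with an unknown spectrum}

In the gas of section \ref{sec:hrg}, the remainder in Eq.~(\ref{eq:n1}) can be bounded by data. The excess charge
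\begin{equation}
e_h=\frac{\langle O_hN\rangle}{\langle O_h\rangle}-\langle N\rangle
\end{equation}
is, by Eq.~(\ref{eq:hrg}), the mean charge of the parents of $h$. Suppose that the values $\nu\cdot q_R$ of these parents lie in an interval of length $D$. Then
\begin{equation}
\left|L_h-\nu\cdot(e_h-e_{\bar h})\right|\leq{\cal L}(D)\;\nu\cdot(e_h+e_{\bar h}),\qquad{\cal L}(D)=\coth D-\frac1D,
\label{eq:langevin}
\end{equation}
and the constant ${\cal L}(D)$ is the best possible.

To prove this, put $g(t)=\ln\sum_R\zeta_Rb_{Rh}e^{t\nu\cdot q_R}$. We have $L_h=g(1)-g(-1)$, $\nu\cdot e_h=g'(1)$ and $\nu\cdot e_{\bar h}=-g'(-1)$. Hence
\begin{equation}
L_h-\nu\cdot(e_h-e_{\bar h})=-\int_{-1}^1t\,g''(t)\,dt,\qquad
\nu\cdot(e_h+e_{\bar h})=\int_{-1}^1g''(t)\,dt.
\end{equation}
The functions $g''$ and $g'''$ are the second and third central moments of a variable with range at most $D$, so $|g'''|\leq Dg''$. In particular, $g''e^{-Dt}$ is non-increasing. By Chebyshev's integral inequality, the mean of $t$ with weight $g''$ is at most its mean with weight $e^{Dt}$, which is ${\cal L}(D)$. The lower bound follows from $t\to-t$. Equality is approached for two parents whose values differ by $D$, when the weight of one of them tends to zero.

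Now let $\mu_Q=0$, and let $h$ be a baryon whose parents have $B=1$ and $-3\leq S\leq0$. Then $D\leq3|\nu_S|$, whatever the value of $\mu_B$. Define
\begin{equation}
k_h=-(e_h)_S,\qquad k_{\bar h}=(e_{\bar h})_S,\qquad\sigma_h=k_h+k_{\bar h},\qquad\delta_h=|k_{\bar h}-k_h|.
\end{equation}
Equation (\ref{eq:langevin}) becomes $|L_h-2\nu_B+\nu_S\sigma_h|\leq|\nu_S|\,{\cal L}(3|\nu_S|)\,\delta_h$. For two baryons with $\sigma_2>\sigma_1$, subtraction eliminates $\nu_B$:
\begin{equation}
|\hat\nu_S-\nu_S|\leq\varepsilon\,|\nu_S|\,{\cal L}(3|\nu_S|),\qquad
\hat\nu_S=\frac{L_1-L_2}{\sigma_2-\sigma_1},\qquad
\varepsilon=\frac{\delta_1+\delta_2}{\sigma_2-\sigma_1}.
\label{eq:cert}
\end{equation}
Since ${\cal L}<1$, we obtain for $\hat\nu_S>0$ and $\varepsilon<1$
\begin{equation}
\frac{\hat\nu_S}{1+\varepsilon}\leq\frac{\mu_S}{T}\leq\frac{\hat\nu_S}{1-\varepsilon}.
\label{eq:interval}
\end{equation}
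Both ends are observables. Unobserved resonances, their masses and their branching ratios do not enter. Since ${\cal L}(D)\leq D/3$ and $\varepsilon=O(\nu_S)$, the relative error in Eq.~(\ref{eq:cert}) is $O(\nu_S^2)$.

The pair $\Lambda$ (including $\Sigma^0$) and $\Omega$ is convenient. In the isospin limit these species are invariant under $u\leftrightarrow d$, so their mean parent $I_3$ vanishes. Then $Q=I_3+(B+S)/2$ gives $k_h=1-2(e_h)_Q$ and $k_{\bar h}=1+2(e_{\bar h})_Q$. The interval (\ref{eq:interval}) therefore needs only two ratios and the correlations of these hyperons with the net electric charge.

The convergence condition can also be verified in this gas. If $D\,|\mathrm{Im}\,t|<\pi$, all terms of $\sum_R\zeta_Rb_{Rh}e^{t\nu\cdot q_R}$ lie in one open half-plane, so $Z_h(t\nu)\neq0$. On $\Omega_\varrho$ we have $|\mathrm{Im}\,t|\leq\varrho/2$. Thus condition (\ref{eq:zerofree}) holds whenever $D<2\pi$. For baryons, this covers $|\mu_S|<2\pi T/3$ at any $\mu_B$.

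Finally, we return to the example (\ref{eq:phi}). Expanding $g(t)=\ln[(1-f)e^{t\nu_S}+f]$ gives
\begin{equation}
\frac{L_K}{2\tilde S_K}=\nu_S\left[1+\frac{f(1-2f)}{3}\,\nu_S^2+O(\nu_S^4)\right].
\end{equation}
The bias $f$ has been removed without knowledge of $f$.

\subsubsection{Global conservation laws}

In a collision, the observed region is part of a system with fixed total charges. We model this system by $M$ identical independent cells, each with arbitrary internal interactions. A fraction $\alpha<1$ of them forms the observed window, and $N_w$ is its charge. Let $Z$ and $Z_h$ refer to one cell, and put ${\cal N}=\partial\ln Z$. The total charge is fixed to $N_{\rm tot}=M{\cal N}(\nu)$. For large $M$ and small $\tau$,
\begin{equation}
\ln\frac{\langle O_he^{\tau\cdot N_w}\rangle}{\langle O_{\bar h}e^{\tau\cdot N_w}\rangle}=F_h(\lambda(\tau))+O(1/M),
\label{eq:global}
\end{equation}
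where $\lambda(\tau)$ solves the saddle-point equation of Ref.~\cite{VPK},
\begin{equation}
\alpha\,{\cal N}(\lambda)+(1-\alpha)\,{\cal N}(\lambda-\tau)={\cal N}(\nu).
\label{eq:saddle}
\end{equation}

Indeed, projection on the total charge gives, up to a factor that does not depend on $h$,
\begin{equation}
\langle O_he^{\tau\cdot N_w}\rangle\propto\int_{[-\pi,\pi]^d}d^d\theta\;
Z_h(\lambda+i\theta)\,Z(\lambda+i\theta)^{\alpha M-1}\,Z(\lambda-\tau+i\theta)^{(1-\alpha)M}\,e^{-i\theta\cdot N_{\rm tot}}.
\end{equation}
The choice (\ref{eq:saddle}) makes $\theta=0$ a saddle point. The charges of a cell include zero and generate the whole charge lattice. Hence $|Z(\nu+i\theta)|$ has a unique, nondegenerate maximum at $\theta=0$. By continuity, this saddle point also dominates for small complex $\tau$. Laplace's method gives Eq.~(\ref{eq:global}) uniformly in such $\tau$, so the equation may be differentiated.

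Let $\chi_2$ and $\chi_3$ be the tensors of second and third derivatives of $\ln Z$ at $\nu$. Equation (\ref{eq:saddle}) gives
\begin{equation}
\lambda=\nu+(1-\alpha)\tau-\tfrac12\alpha(1-\alpha)\chi_2^{-1}\chi_3[\tau,\tau]+O(\tau^3).
\end{equation}
As $M\to\infty$, the quantities measured in the window are therefore $L_h^w=L_h$ and
\begin{align}
\tilde q_h^{\,w}&=(1-\alpha)\,\tilde q_h,\\
K_h^{(2),w}[\tau]&=(1-\alpha)^2K_h^{(2)}[\tau]-\alpha(1-\alpha)\,K_h^{(1)}\!\left[\chi_2^{-1}\chi_3[\tau,\tau]\right].
\end{align}
The common factor $1-\alpha$ in the first line agrees with Ref.~\cite{VPK}. It cancels in Eq.~(\ref{eq:ratio}), so this estimate of $\mu_S/\mu_B$ needs no correction for global conservation. The map $\tau\mapsto\lambda$ is locally invertible. Hence every $K_h^{(k)}$ can be recovered from the window values, given $\alpha$ and the susceptibilities up to order $k+1$.

\section{Conclusions}
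\label{sec:concl}

The determination of $\mu_S$ from baryon and kaon ratios can be made independent of any hadronic model. The bare charges in the ideal-gas formula must be replaced by dressed ones, which are measured through correlations with the conserved charges. This reduces the relative error from $O(1)$ to $O((\mu/T)^2)$. Every further cumulant gains two more powers, which is the best possible under our assumptions. The sequence converges geometrically when the lemniscate $|t^2-1|\leq1$ is free of zeros, and it does not rely on exponentially rare events.

The same argument gives the exact neutrality relation (\ref{eq:neutral}) in place of the one-fifth rule. In a resonance gas, it confines $\mu_S/T$ to the interval (\ref{eq:interval}) for any spectrum.

These results are analytic, and no data have been analysed here. They assume that $\mu/T$ is the same throughout the observed region and in all selected events. They also neglect charge transport across the boundary of that region after freezeout. In general the correlations must include neutral hadrons, although charged particles suffice for the $\Lambda$--$\Omega$ interval in the isospin limit. A measurement of the dressed charges would show how much of the spread between the slopes found in Ref.~\cite{Tawfik} is due to decays and interactions.

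\end{document}
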